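# Talay–Tubaro expansions in total variation for Langevin dynamics with algebraic or logarithmic singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** For kinetic Langevin dynamics with a singular potential, Journel proved a weak error expansion for smooth observables and a first-order scheme with rejection. We prove the expansion for the laws themselves, in weighted total variation, to every order, uniformly for times bounded away from zero, and for a general family of splitting schemes. This also solves his open problem on schemes without rejection. We then treat logarithmic singularities, which he excluded. For log gases we obtain expansions to an order linear in the inverse temperature, and for the planar Coulomb gas a first-order bound on the stationary bias at every temperature.

## 1. Setting and results

### 1.1 Potentials and schemes

Let $D\subset\mathbb R^d$ be open and connected, and let $U:D\to[0,\infty)$ be smooth with compact sublevel sets. On $\mathcal X=D\times\mathbb R^d$, with points $z=(x,y)$, consider
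$$dX_t=Y_t\,dt,\qquad dY_t=-\nabla U(X_t)\,dt-\gamma Y_t\,dt+\sigma\,dW_t,\qquad \sigma^2=2\gamma/\beta .$$
Write $L$ for the generator, $P_t$ for the semigroup, and $H=U+|y|^2/2$. We assume that $e^{-\beta H}$ is integrable. It is standard that the process stays in $\mathcal X$ and preserves the Gibbs measure $\mu=\rho\,dz$, where $\rho\propto e^{-\beta H}$.

We consider two classes of potentials, each with a parameter $\kappa$.

* **(P)** As $U\to\infty$, we have $|\nabla U|\to\infty$ and $|\nabla^2U|/|\nabla U|^2\to0$. Every derivative of $U$ is bounded by a polynomial in $U$. Here **$\kappa>0$ is arbitrary**. This class contains the potentials of [J], in particular confined Lennard-Jones systems.
* **(Log)** For $N\ge2$ particles in $\mathbb R^q$,
$$U=\tfrac12|x|^2-\sum_{i<j}\log|x_i-x_j|+\text{const}.$$
Put $r(x)=\min_{i<j}|x_i-x_j|$ and $D=\{r>0\}$, with the particles ordered if $q=1$. Here **$\kappa=1$**.

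A *splitting scheme* $\Psi_\delta(z,G)$ is a fixed finite composition of substeps
$$\mathsf A:\ x\mapsto x+hy,\qquad \mathsf B:\ y\mapsto y-h\nabla U(x),\qquad \mathsf O:\ y\mapsto \mathsf e_hy+\sqrt h\,\sigma_hG' .$$
Each length $h$ is a fixed positive multiple of $\delta$, and the lengths of each type sum to $\delta$. The $\mathsf O$ substep is either exact, with $\mathsf e_h=e^{-\gamma h}$ and $h\sigma_h^2=(1-e^{-2\gamma h})/\beta$, or Euler, with $\mathsf e_h=1-\gamma h$ and $\sigma_h=\sigma$. The vector $G$ collects the independent standard Gaussians $G'$. We set $\nabla U=0$ outside $D$.

Journel's scheme is an Euler $\mathsf O$, then $\mathsf B$, then $\mathsf A$. Put $p=2$ for palindromic schemes with exact $\mathsf O$, such as BAOAB, and $p=1$ otherwise.

A *safeguarded chain* $(Z_n)$, with kernel $Q$, lives on a set $S_\delta\subset\mathcal X$. It moves to the proposal $\Psi_\delta(Z_n,G_n)$ if this lies in $S_\delta$. Otherwise the proposal is *declined*, according to one of the following rules.

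| Class | $S_\delta$ | If declined |
|---|---|---|
| (P) | $\{\phi\le\delta^{-\ell}\}$ | stay at $Z_n$ (Journel's rule) |
| (P) | $\{H\le\delta^{-\ell}\}$ | restart at a fixed $z_*\in\mathcal X$ |
| (Log) | $\{H\le\delta^{-\ell},\ r\ge\delta^\theta\}$ | restart at $z_*$ |

Here
$$\phi=H+y\cdot v,\qquad v=\frac{4d\gamma}{\beta}\,\frac{\nabla U}{1+|\nabla U|^2}.$$
In class (P), $0<\ell<\ell_0$, with $\ell_0=\ell_0(U)$ defined in Section 2. In class (Log), $\ell>0$ and $2/3<\theta<1-2\ell$.

### 1.2 Previous results

Weak error expansions go back to Talay and Tubaro [TT]. Bally and Talay [BT] treated measurable observables at a fixed time, for smooth coefficients with bounded derivatives. For Langevin dynamics with smooth potentials, see [T, LMS]. Recent work [Ji, CCHT] gives explicit schemes with uniform-in-time weak error bounds for nonsingular potentials of polynomial growth. Johnston and Monmarché [JM] obtain finite-time strong rates for singular drifts, with nondegenerate noise and a one-sided Lipschitz condition. Ergodicity of the continuous singular dynamics is proved in [HeM, LM].

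The best weak error result I know for singular Langevin dynamics is Journel's [J]. It concerns class (P) with additional power bounds on $|\nabla U|$, his scheme and rejection rule, and smooth $f$ each of whose derivatives is $O(e^{aH})$ for some $a<\beta$. It gives expansions to all orders of $Q^nf$, uniformly in time, and of the stationary average. That paper leaves three matters unresolved.

1. It states as an open problem whether the finite-time expansion holds for bounded observables without rejection.
2. It leaves undecided whether rejection based on $H$ alone admits a Lyapunov function.
3. It excludes logarithmic singularities, including the planar Coulomb gas.

### 1.3 New results

For a signed measure write $\|\nu\|_b=\int e^{bH}d|\nu|$, so that $\|\cdot\|_0$ is the total variation norm. The results hold for every scheme and safeguard above, for all sufficiently small $\delta$. Constants never depend on $\delta$ or $n$.

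**Theorem 1 (ergodicity, uniformly in the step).** In both classes and for every $\beta>0$, $Q$ has a unique invariant probability $\mu_\delta$ on $S_\delta$. For $0\le b<b'<\beta$,
$$\|Q^n(z,\cdot)-\mu_\delta\|_b\le Ce^{-cn\delta}e^{b'H(z)},\qquad z\in S_\delta .$$

**Theorem 2 (main theorem).** Let $k\ge1$ and $b\ge0$ satisfy $b+(48k+76)\kappa<\beta$. In class (P) this allows every $k$ and every $b<\beta$. There are signed measures $\nu_j(t,z)$ and $\nu_j^\infty$, independent of $\delta$ and of the safeguard, with the following property. For every compact $\mathcal C\subset\mathcal X$ and $t_0>0$,
$$\Big\|Q^n(z,\cdot)-P_t(z,\cdot)-\sum_{j=1}^{k-1}\delta^j\nu_j(t,z)\Big\|_b\le C\delta^k\qquad(z\in\mathcal C,\ t=n\delta\ge t_0),\tag{1.1}$$
$$\Big\|\mu_\delta-\mu-\sum_{j=1}^{k-1}\delta^j\nu_j^\infty\Big\|_b\le C\delta^k.\tag{1.2}$$
The coefficients are bounded in $\|\cdot\|_b$, uniformly in $z\in\mathcal C$ and $t\ge t_0$.

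**Corollary 3 (no rejection).** Keep the hypotheses of Theorem 2. Put $R=\delta^{-\ell}$ in class (P) and $R=\frac23\log(1/\delta)$ in class (Log). For $t_0\le t\le e^{(\beta-b)R/2}$, estimate (1.1) also holds, with the same coefficients:

* for the scheme with no safeguard, with $b=0$;
* in class (P), for the chain that stays put whenever the proposal leaves $\{H\le\delta^{-\ell}\}$.

The first item solves Journel's open problem, for all bounded measurable observables. For smooth observables, a much weaker temperature condition suffices, and times down to $0$ are allowed.

**Theorem 4 (smooth observables).** Let $a\ge0$ and $a+3k\kappa<b<\beta$. Let $f$ be smooth, with $|\partial_x^\alpha\partial_y^{\alpha'}f|\le Ce^{(a+\kappa|\alpha|)H}$ up to a total order $m_*=m_*(k,d)$. Then the functions $u_j$ of (6.1), with $u_0=P_tf$, satisfy
$$\Big|Q^nf(z)-\sum_{j<k}\delta^ju_j(n\delta,z)\Big|\le C\delta^ke^{bH(z)}\qquad(n\ge0,\ z\in S_\delta).$$
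Each $u_j$ tends to a constant $u_j^\infty$ as $t\to\infty$, and $\mu_\delta(f)=\sum_{j<k}\delta^ju_j^\infty+O(\delta^k)$.

**Theorem 5 (log gases at every temperature).** In class (Log), for $0\le b<\beta$ and $0<s<\beta-b+q$,
$$\|\mu_\delta-\mu\|_b\le C\big(\delta^p+\delta^{\theta s-1}\big).$$

For the planar Coulomb gas with $\theta$ close to $1$, the total variation bias is therefore $O(\delta)$ for every $\beta>0$. For BAOAB it is $O(\delta^2)$ for every $\beta>1$, including the Ginibre case $\beta=2$.

Section 9 shows that, for these chains, a temperature condition linear in $k$ is necessary in class (Log). It also shows that rejection based on $H$ alone need not admit a Lyapunov function uniform in $\delta$. I do not claim that the numerical constants are optimal, and I do not treat the invariant measure for that rejection rule. No result of [J] is used in the proofs.

## 2. Local scales and Lyapunov functions

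Write $\langle y\rangle=(1+|y|^2)^{1/2}$.

In class (P), choose $p_0\ge1$ such that $|\partial^\alpha U|\le C(1+U)^{p_0}$ for $|\alpha|\le7$. Set
$$\Lambda=(1+U)^{p_0},\qquad \Theta=1,\qquad \ell_0=1/(2p_0+2).$$
In class (Log), set $\Lambda=\Theta=1+|x|+1/r$, and note that
$$U\ge |x|^2/4+\log^+(1/r)-C.\tag{2.1}$$
In both classes,
$$|\partial^\alpha U|\le C\Lambda^{|\alpha|}\ \ (1\le|\alpha|\le7),\qquad |\partial^\alpha U|\le C_\alpha e^{\kappa|\alpha|U}\ \ (|\alpha|\ge1),\qquad \Lambda\langle y\rangle^2\le Ce^{\kappa H}.\tag{2.2}$$

For small $c_0$, the set
$$\mathcal N(z)=\{z':|x'-x|\le c_0/\Lambda(x),\ |y'-y|\le1/\langle y\rangle\}$$
lies in $\mathcal X$. On it, $\Lambda\le C\Lambda(x)$, $|U-U(x)|\le1$ and $|H-H(z)|\le3$. In class (P), this follows by integrating $|\nabla U|\le C\Lambda(x)$ along a segment for as long as $U\le U(x)+1$. In class (Log), it follows from $r(x')\ge r(x)/2$.

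The definitions give two properties of the safeguards.

* **(S1)** On $S_\delta$ we have $H\le2\delta^{-\ell}$, with $\ell<1/4$, and $\delta\Lambda^2\langle y\rangle^4/\Theta\to0$ uniformly. In particular $\delta\Lambda\langle y\rangle^2\to0$ uniformly.
* **(S2)** For each constant $C$ and small $\delta$, $\{H\le\frac2{3\kappa}\log(1/\delta)+C\}\subset S_\delta$.

We will use the truncated force $F_R=-\chi(U-R)\nabla U$, extended by zero. Here $\chi$ is smooth, equals $1$ on $(-\infty,3]$ and vanishes on $[4,\infty)$. By (2.2),
$$\|\nabla^jF_R\|_\infty\le C_je^{\kappa(j+1)R}.\tag{2.3}$$

The next construction follows [HeM] in class (P) and [LM] in class (Log).

**Lemma 6.** For $0<b<\beta$ there is a smooth vector field $w$, with $|\partial^\alpha w|\le C\Lambda^{|\alpha|}$ for $|\alpha|\le4$, such that
$$\Phi=H+y\cdot w,\qquad V=e^{b\Phi}\qquad\text{satisfy}\qquad LV\le-c\Theta V+C.$$
In class (P), $w=v$ on $\{U\ge R_1\}$ for some $R_1$.

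*Proof.* Direct computation gives
$$\frac{LV}{bV}=\frac{\gamma d}\beta-\gamma|y|^2+\frac{b\gamma}\beta|y+w|^2-\gamma y\cdot w+y\cdot(\nabla w)y-w\cdot\nabla U.\tag{2.4}$$
Suppose $|w|\le\varepsilon$ and $y\cdot(\nabla w)y\le\varepsilon|y|^2$, with $\varepsilon$ small. Then (2.4) is at most $2\gamma d/\beta-c|y|^2-w\cdot\nabla U$.

In class (P), take $w=\chi_1(U/R_1)v$, where $\chi_1$ increases smoothly from $0$ on $[0,\frac12]$ to $1$ on $[1,\infty)$. Both $v$ and $\nabla v$ tend to $0$ as $U\to\infty$, and $|v||\nabla U|$ is bounded. So $w$ and $\nabla w$ are uniformly small for large $R_1$. Moreover $w\cdot\nabla U\ge0$, and $w\cdot\nabla U\to4\gamma d/\beta$ as $U\to\infty$.

In class (Log), let $\Sigma=\sum_{i<j}|x_i-x_j|$ and $e_{ij}=(x_i-x_j)/|x_i-x_j|$. Take for $w$ a small positive multiple of $x/\langle x\rangle-\nabla\Sigma/(2N^2)$. The smallness conditions hold because $\Sigma$ is convex and Lipschitz. We have $x\cdot\nabla U=|x|^2-\binom N2$ and
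$$-\nabla\Sigma\cdot\nabla U=-\Sigma+\sum_{i<j}\frac{2+\sum_{l\ne i,j}e_{ij}\cdot(e_{il}-e_{jl})}{|x_i-x_j|}\ \ge\ -N^2|x|+\frac2r .$$
Here $e_{ij}\cdot(e_{il}-e_{jl})\ge0$ by convexity of $|\cdot-x_l|$. Hence $w\cdot\nabla U\ge c\Lambda-C$.

In both cases $LV\le-c\Theta V$ outside a compact set. ∎

Since $w$ is bounded, $V=e^{bH+O(\sqrt H)}$. We can therefore pass between $V$ and $e^{bH}$ at the cost of an arbitrarily small change in $b$. Also $P_tV\le e^{-ct}V+C$.

The cutoff $\chi_1$ is needed. If $w=v$ and $b$ is close to $\beta$, then (2.4) is unbounded above in $y$ at any nondegenerate minimum of $U$. Thus $e^{b\phi}$, which is used in [J], is not always a Lyapunov function. Lemma 10 handles Journel's rule using $V$ instead.

## 3. The semigroup

For a parameter $\lambda\ge1$, put $M=\lambda e^{\kappa H/2}$ and
$$|f|_m=\max_{|\alpha|+|\alpha'|\le m}M^{-3|\alpha|-|\alpha'|}\,|\partial_x^\alpha\partial_y^{\alpha'}f|,\qquad [f]_{a,m}=\sup_{\mathcal X}e^{-aH}|f|_m .$$
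All constants and smallness conditions below are independent of $\lambda$.

**Lemma 7.** Let $f$ be measurable with $f=O(e^{aH})$ for some $a<\beta$, and let $u(t)=P_tf$. If $t<1$, assume also that $f$ is smooth. Then
$$|u(t)|_m(z)\le C\sup_{[(t-1)^+,t]\times\mathcal N(z)}|u|\ +\ C\,\mathbf 1_{t<1}\sup_{\mathcal N(z)}|f|_{m+d+1}.$$

*Proof.* First, $u$ is a weak solution of $\partial_tu=Lu$. For $f\in C_c^\infty$, this follows by letting $R\to\infty$ in the time-integrated weak equation for the force $F_R$. It extends to general $f$ by a monotone class argument and dominated convergence.

*Rescaling.* Let $\omega=c_2/M(z)$ with $c_2$ small, and let $B=-\nabla U-\gamma y$. Let $\bar z=(\bar x,\bar y)$ solve $\dot{\bar x}=\bar y$, $\dot{\bar y}=B(\bar z)$, $\bar z(0)=z$. Put $T=\min(1,t/\omega^2)$. For $0\le s\le T$ and $(\xi,\zeta)$ in the unit ball, define
$$\tilde u(s,\xi,\zeta)=u\big(t-t',\ \bar x(t')+\omega^3\xi,\ \bar y(t')+\omega\zeta\big),\qquad t'=\omega^2(T-s).$$
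By (2.2), $\omega^2\Lambda\langle y\rangle^2\le Cc_2^2$, so all these points lie in $\mathcal N(z)$. The equation becomes
$$\partial_s\tilde u=\mathcal K\tilde u+\tilde B\cdot\nabla_\zeta\tilde u,\qquad \mathcal K=\zeta\cdot\nabla_\xi+\tfrac{\sigma^2}2\Delta_\zeta,$$
where $\tilde B=\omega\,[B(\bar x+\omega^3\xi,\bar y+\omega\zeta)-B(\bar z)]$.

The field $\tilde B$ vanishes at the origin and is affine in $\zeta$ with slope $-\gamma\omega^2$. Its $\xi$-derivatives of order $j\ge1$ are $O(\omega^{1+3j}M^{2j+2})=O(1)$. So $\tilde B$ and all its spatial derivatives are bounded, uniformly in $z,t,\lambda$.

*Regularity.* The operator $e^{s\mathcal K}$ is a Gaussian convolution followed by the shear $(\xi,\zeta)\mapsto(\xi+s\zeta,\zeta)$. The Fourier multiplier of the convolution is at most $\exp(-cs^3|\hat\xi|^2-cs|\hat\zeta|^2)$. Hence, for $s\le1$, both $e^{s\mathcal K}$ and $e^{s\mathcal K}\partial_{\zeta_i}$ map the Sobolev space $W^{\nu,2}$ to $W^{\nu+1/4,2}$ with norm at most $C_\nu s^{-7/8}$.

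For a smooth cutoff $\chi$,
$$(\partial_s-\mathcal K)(\chi\tilde u)=g_0\tilde u+\operatorname{div}_\zeta(g_1\tilde u),$$
where $g_1=\chi\tilde B-\sigma^2\nabla_\zeta\chi$ and $g_0=(\partial_s-\mathcal K)\chi-\operatorname{div}_\zeta g_1$. If $\tilde\chi$ is a cutoff equal to $1$ on the support of $\chi$, Duhamel's formula gives
$$\sup_s\|\chi\tilde u\|_{W^{\nu+1/4,2}}\le C\|(\chi\tilde u)(0)\|_{W^{\nu+1/4,2}}+C\sup_s\|\tilde\chi\tilde u\|_{W^{\nu,2}}.$$
Iterate with nested cutoffs from $\nu=0$ up to $m+d+1$, and apply Sobolev embedding at $(T,0,0)$. If $T=1$, choose cutoffs vanishing near $s=0$, which removes the first term. If $T<1$, then $t<1$; choose cutoffs independent of $s$, and note that $\tilde u(0)$ is the rescaled $f$. ∎

We use Harris' theorem in the following form [HaM, Ha]. Suppose a Markov kernel $\mathcal P$ satisfies $\mathcal PV\le\vartheta V+K$, with $V\ge0$ and $\vartheta<1$. Suppose also that, for some $\alpha>0$ and $R>2K/(1-\vartheta)$,
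$$\|\mathcal P(z,\cdot)-\mathcal P(z',\cdot)\|_0\le2-\alpha\quad\text{whenever }V(z)+V(z')\le R .$$
Then $\mathcal P$ has a unique invariant probability $\pi$, and $\int(1+V)\,d|\mathcal P^n(z,\cdot)-\pi|\le Ce^{-cn}(1+V(z))$. The constants depend only on $\vartheta,K,R,\alpha$.

**Proposition 8.** For $0\le a<a'<\beta$ and smooth $f$,
$$[P_tf-\mu(f)]_{a',m}\le Ce^{-ct}[f]_{a,m+d+1}.$$

*Proof.* By Lemma 7, $z\mapsto P_1(z,\cdot)$ is continuous in total variation. Choose an open ball $\mathcal O\subset\mathcal X$ on which any two of these laws are at distance at most $1$.

Since $D$ is connected, there are smooth paths in $D$ with any prescribed initial and final positions and velocities. The support theorem, applied to $F_R$ with $R$ large, gives $P_1(z,\mathcal O)>0$ for all $z$. By continuity, each compact $\mathcal C$ therefore has an $\alpha>0$ with
$$\|P_2(z,\cdot)-P_2(z',\cdot)\|_0\le2-\alpha\qquad(z,z'\in\mathcal C).\tag{3.1}$$
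Harris' theorem and Lemma 6 give $\|P_t(z,\cdot)-\mu\|_a\le Ce^{-ct}e^{a'H(z)}$. Now apply Lemma 7 to $f-\mu(f)$. ∎

In class (P), take $\lambda=1$ and $\kappa$ small. The derivatives of $P_tf$ then lose an arbitrarily small amount in the exponent of the weight, whereas [J, Theorem 1] has an exponent above $\beta(1-\frac1{2d})$.

## 4. One step of the chain

Let $\sum_i\delta^iA_if(z)$ be the formal Taylor series of $\mathbb Ef(\Psi_\delta(z,G))$. The three substeps have the formal series
$$e^{h\,y\cdot\nabla_x},\qquad e^{-h\nabla U\cdot\nabla_y},\qquad e^{(\log\mathsf e_h)\,y\cdot\nabla_y}\,e^{h\sigma_h^2\Delta_y/2}.$$
Thus $A_0=I$, $A_1=L$, and $A_2=L^2/2$ if $p=2$. For $i\ge1$, $A_i$ is a linear combination of nonempty products of at most $i$ of the operators
$$y\cdot\nabla_x,\qquad \nabla U\cdot\nabla_y,\qquad y\cdot\nabla_y,\qquad \Delta_y .$$
So $A_i$ annihilates constants for $i\geq1$, and (2.2) gives
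$$|A_if|_m\le C(M^3\langle y\rangle)^i|f|_{m+2i}.\tag{4.1}$$

At a point $z$ we use two sets of scales $(K_x,K_y,\Omega)$:
$$\text{natural: }(\Lambda\langle y\rangle,\ \langle y\rangle,\ \Lambda\langle y\rangle^2),\qquad\qquad\text{kinetic: }(M^3,\ M,\ M^3\langle y\rangle).$$
In either case, introduce coordinates $\xi=K_x(x'-x)$ and $\zeta=K_y(y'-y)$. For small $c_1$, the box $\mathcal B=\{|\xi|,|\zeta|\le c_1\}$ lies in $\mathcal N(z)$. Put
$$\eta=\delta\Omega,\qquad E=\{|G|\le\log(1/\eta)\}.$$
For $\eta\le1/2$ and all $C,m$, Gaussian tails give
$$\mathbb E[e^{C|G|};E^c]\le C'\eta^m.\tag{4.2}$$

**Lemma 9.** Let $k\ge0$, with $k\le2$ for the natural scales. There is $\eta_0>0$ such that, if $\eta\le\eta_0$, all substeps stay in $\mathcal B$ on $E$, and
$$\Big|\mathbb E[f(\Psi_\delta(z,G));E]-\sum_{i\le k}\delta^iA_if(z)\Big|\le C\eta^{k+1}\|f\|_{C^{2k+2}(\mathcal B)}.$$
The norm is taken in the coordinates $(\xi,\zeta)$.

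*Proof.* Put $s=\sqrt\eta$, so each substep has length $h=cs^2/\Omega$. The increments of $\xi$ under $\mathsf A$, and of $\zeta$ under $\mathsf B$ and $\mathsf O$, are
$$cs^2\frac{K_x}\Omega\Big(y+\frac\zeta{K_y}\Big),\qquad -cs^2\frac{K_y}\Omega\nabla U\Big(x+\frac\xi{K_x}\Big),\qquad(\mathsf e_h-1)(K_yy+\zeta)+s\frac{K_y}{\sqrt\Omega}\sqrt c\,\sigma_hG'.$$
Both sets of scales satisfy $K_x\langle y\rangle+K_y\langle y\rangle+K_y^2\le C\Omega$. By (2.2), they also satisfy $K_y|\nabla^{j+1}U|\le C\Omega K_x^j$ on $\mathcal B$ for $j\le2k+2$.

The increments are therefore $O(s(1+|G|))$, and their derivatives in $(s,\xi,\zeta)$ up to order $2k+2$ are $O(1+|G|)$. On $E$, the substeps stay in $\mathcal B$ for all parameter values between $0$ and $s$.

Expand $f\circ\Psi$ in $s$ to order $2k+1$. The remainder is at most $Cs^{2k+2}(1+|G|)^C\|f\|_{C^{2k+2}(\mathcal B)}$. The map is invariant under $(s,G)\mapsto(-s,-G)$, so the odd terms have mean zero on $E$. By (4.2), the restriction to $E$ can be dropped from the even terms, whose means are then $\delta^iA_if(z)$. ∎

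We also need a bound outside $E$. Let $z\in S_\delta$ and $|G|\le\delta^{-1/2}$. By (S1) and induction over the substeps,
$$|\Delta x|\le C\delta\langle y\rangle\le c_0/\Lambda,\qquad|\Delta y|\le C(\delta\Lambda+\delta\langle y\rangle+\sqrt\delta|G|)\le C.$$
Since $\delta\Lambda\langle y\rangle^2\le1$, it follows that
$$|H(\Psi_\delta)-H(z)|+|\Phi(\Psi_\delta)-\Phi(z)|\le C(1+|G|)\qquad(|G|\le\delta^{-1/2}).\tag{4.3}$$
If $|G|>\delta^{-1/2}$, then $Z_1\in S_\delta$ gives $H(Z_1)\le2|G|$. So in all cases
$$H(Z_1)\le H(z)+C(1+|G|),\qquad\Phi(Z_1)\le\Phi(z)+C(1+|G|).\tag{4.4}$$

**Lemma 10.** For $V$ as in Lemma 6, $QV\le(1-c\delta)V+C\delta$ on $S_\delta$. Consequently, for $0\le b<b'<\beta$,
$$\sup_nQ^ne^{bH}\le Ce^{b'H}.\tag{4.5}$$

*Proof.* Use the natural scales, and let $E'\subset E$ be the part of $E$ on which the proposal is declined. Lemma 9, (4.2) and (4.4) give
$$QV\le V+\delta LV+C\eta^2V+\mathbb E[V(Z_1)-V(\Psi_\delta);E'].$$
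By (S1), $\eta^2=o(\delta)\Theta$. By Lemma 6, it therefore suffices to show that the last term is nonpositive. For a restart, this follows from (S2), which gives $V\ge V(z_*)$ on $\mathcal X\setminus S_\delta$.

Now consider Journel's rule, and assume $\mathbb P(E')>0$. Let $\Delta$ denote increments from $z$ to the proposal. Then
$$E'=E\cap\{\Delta\phi>\delta^{-\ell}-\phi(z)\},$$
and the threshold is nonnegative. If $U(x)\ge R_1+1$, then $\Phi=\phi$ on $\mathcal B$, so $V(\Psi_\delta)\ge V(z)$ on $E'$.

Otherwise $x$ lies in a fixed compact set. Since $E'$ is nonempty, $|y|^2$ is comparable to $\delta^{-\ell}$. On $E$ we have $|G|\le\log(1/\delta)$, and
$$\Delta x=O(\delta|y|),\qquad\Delta y=\sigma\sqrt\delta\,\bar G+O(\delta|y|),$$
where $\bar G$ is a standard Gaussian vector, linear in $G$. Hence both $\Delta\phi$ and $\Delta\Phi$ equal
$$\sigma\sqrt\delta\,y\cdot\bar G+O\big(\sqrt\delta\log(1/\delta)\big).$$
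Conditioning a random variable to exceed a higher threshold cannot decrease its mean. Therefore
$$\mathbb E[\Delta\phi\mid E']\ge\mathbb E[\Delta\phi\mid E,\Delta\phi>0]\ge\mathbb E[(\Delta\phi)^+\mid E]\ge c\sqrt\delta\,|y|.$$
As $|y|\gg\log(1/\delta)$, we get $\mathbb E[\Delta\Phi\mid E']\ge0$. Jensen's inequality gives $\mathbb E[V(\Psi_\delta)\mid E']\ge V(z)$, as required. ∎

**Lemma 11.** For $a\ge0$, $k\ge0$ and $z\in S_\delta$,
$$\Big|Qf-\sum_{i\le k}\delta^iA_if\Big|(z)\le C(\delta M^3\langle y\rangle)^{k+1}e^{aH(z)}[f]_{a,2k+2}.$$

*Proof.* Use the kinetic scales. If $\eta>\eta_0$, bound each term separately by (4.1) and (4.4). If $\eta\le\eta_0$, then $H(z)\le\frac2{3\kappa}\log(1/\delta)$, so $\mathcal B\subset S_\delta$ by (S2). No proposal is then declined on $E$. Apply Lemma 9 on $E$, and (4.2) and (4.4) on $E^c$. ∎

We record one more consequence of Lemma 9, with the natural scales, together with (S2) and (4.2).

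**Localization.** Suppose $H(z)\le R\le\frac1{2\kappa}\log(1/\delta)$. Then a step of $Q$ coincides with a step of the unsafeguarded scheme with force $F_R$, except with probability $O(\delta^m)$ for every $m$. Indeed, they coincide on $E$, and $\eta\le C\sqrt\delta$.

## 5. Smoothing and ergodicity

**Lemma 12.** Let $F$ be a smooth force with $\|\nabla^jF\|_\infty\le C_j\Gamma^{j+1}$ for all $j\ge1$, where $\Gamma\ge1$. Put $\tau=n\delta$, and suppose $\tau\Gamma+1/n$ is sufficiently small. From any initial law, the unsafeguarded scheme with force $F$ has after $n$ steps a density $\psi$ with
$$\|\partial^\alpha\psi\|_{L^1}\le C_\alpha\tau^{-3|\alpha|/2}.$$

*Proof.* Select the same $\mathsf O$ substep, of length $c\delta$, in each step. Call its Gaussians $G_1',\dots,G_n'$. Let $e^1,e^2\in\mathbb R^n$ be the orthonormal vectors proportional to $(1)_i$ and $(i-\frac{n+1}2)_i$. Write
$$G_i'=G_i^\perp+e_i^1g_1+e_i^2g_2 .$$
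Then $g=(g_1,g_2)$ is a standard Gaussian in $\mathbb R^{2d}$, independent of $G^\perp$, of the other noises and of the initial point. Condition on all of these.

Use the variables $\hat x=\tau^{-3/2}x$ and $\hat y=\tau^{-1/2}y$. In these variables the scheme has step $1/n$, friction $O(\tau)$, and force $\hat F=\tau^{1/2}F(\tau^{3/2}\,\cdot)$. For $j\ge1$, $\|\nabla^j\hat F\|_\infty\le C_j(\tau\Gamma)^{j+1}$. At step $i$, the variable $g$ contributes to $\hat y$ the amount
$$\frac{\sqrt c\,\sigma_{c\delta}}n\Big(g_1+\big[\sqrt3(2i/n-1)+O(1/n)\big]g_2\Big).$$
By the discrete Gronwall inequality and induction on the order, all $g$-derivatives of positive order of the rescaled trajectory are uniformly bounded.

Let $\Xi(g)$ be the rescaled endpoint. Summing the linearized recursion gives
$$\nabla\Xi=\sqrt c\,\sigma\begin{pmatrix}\frac12I&-\frac{\sqrt3}6I\\ I&0\end{pmatrix}+O(\tau\Gamma+1/n).$$
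So $(\nabla\Xi)^{-1}$ and all its derivatives are bounded. Repeated Gaussian integration by parts yields $|\mathbb E(\partial^\alpha f)(\Xi(g))|\le C_\alpha\|f\|_\infty$ for $f\in C_c^\infty$. Undo the scaling and the conditioning. ∎

*Proof of Theorem 1.* Let $n=\lceil2/\delta\rceil$. We claim that
$$z_\delta\to z\in\mathcal X\quad\Longrightarrow\quad\|Q^n(z_\delta,\cdot)-P_2(z,\cdot)\|_0\to0 .$$

By Lemma 10, $V(Z_i)+C\delta(n-i)$ is a nonnegative supermartingale for $i\le n$. Hence the chain reaches $\{H>R\}$ by step $n$ with probability at most $Ce^{-cR}$. The same bound holds for the diffusion. By localization, it suffices to prove the claim for the unsafeguarded scheme and the diffusion with force $F_R$, for each fixed $R$.

For this force the discrete generators converge uniformly on $C_c^\infty$ test functions, and the limiting martingale problem is well posed. So the laws converge weakly [SV, §11.2]. Lemma 12, applied on a short final time interval of fixed length, bounds their densities in $W^{1,1}$. The densities are also tight, so they are precompact in $L^1$. This proves the claim.

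By the claim, (3.1) and compactness, $\|Q^n(z,\cdot)-Q^n(z',\cdot)\|_0\le2-\alpha/2$ for $z,z'\in\mathcal C$ and small $\delta$. Lemma 10 gives $Q^nV\le e^{-2c}V+C$. Harris' theorem thus applies to $Q^n$, with constants independent of $\delta$. Choose $V$ with exponent between $b$ and $b'$, and use $Q^iV\le CV$ for the intermediate steps. ∎

In particular, $\mu_\delta(e^{bH})\le C$ for every $b<\beta$.

## 6. Smooth observables

Define $u_0(t)=P_tf$ and, for $j\ge1$,
$$u_j(t)=\int_0^tP_{t-s}\,g_j(s)\,ds,\qquad g_j=\sum_{i=2}^{j+1}\Big(A_i-\frac{\partial_t^i}{i!}\Big)u_{j+1-i}.\tag{6.1}$$
Put $u_0^\infty=\mu(f)$ and $u_j^\infty=\int_0^\infty\mu(g_j(s))\,ds$. These objects are linear in $f$, and do not depend on $\delta$, $\lambda$ or the safeguard.

**Proposition 13.** Let $a\ge0$ and $a+3k\kappa<b<\beta$. There is $m_*=m_*(k,d)$ such that, for smooth $f$, $\lambda\ge1$, $n\ge0$ and $z\in S_\delta$,
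$$\Big|Q^nf(z)-\sum_{j<k}\delta^ju_j(n\delta,z)\Big|\le C(\delta\lambda^6)^k\,[f]_{a,m_*}\,e^{bH(z)}.$$
The same bound, without the factor $e^{bH(z)}$, holds for $\mu_\delta(f)-\sum_{j<k}\delta^ju_j^\infty$.

Theorem 4 is the case $\lambda=1$.

*Proof.* The argument uses finitely many derivatives, their number depending only on $k$ and $d$. Choose $m_*$ accordingly and normalize $[f]_{a,m_*}=1$. Say that $g(t,z)$ has *order $l$* if, for every $\varepsilon>0$ and each $m$ needed,
$$|g(t)|_m\le Ce^{-ct}M^le^{(a+\varepsilon)H}.$$
We use two rules.

* By (4.1), $A_i$ raises the order by at most $3i$.
* If $g$ has order $l$ and $a+l\kappa/2<\beta$, then so does
$$\int_0^tP_{t-s}g(s)\,ds-\int_0^\infty\mu(g(s))\,ds=\int_0^t(P_{t-s}-\mu)g(s)\,ds-\int_t^\infty\mu(g(s))\,ds.$$
This follows from Proposition 8, since $M^l=\lambda^le^{l\kappa H/2}$.

We show by induction on $j<k$ that
$$\partial_t^i(u_j-u_j^\infty)\ \text{ has order }6j+3i.\tag{6.2}$$
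Set $g_0=0$. The term with index $l\ge2$ in $g_j$ has order $6(j+1-l)+3l\le6j$. In the same way, $\partial_t^ig_j$ has order $6j+3i$. The second rule, or Proposition 8 when $j=0$, gives (6.2) for $i=0$.

The function $u_j$ is a weak solution of $\partial_tu_j=Lu_j+g_j$. By Lemma 7, all its spatial derivatives are locally bounded on $[0,\infty)\times\mathcal X$, so it is smooth. Differentiating the equation in time gives (6.2) for $i\geq1$.

Now put $u^\delta=\sum_{j<k}\delta^ju_j$. In $Qu_j(t)-u_j(t+\delta)$ the constant $u_j^\infty$ cancels. Expand both terms to order $k-j$, using Lemma 11 and Taylor's formula in time. After multiplication by $\delta^j$, the remainder is at most
$$C\delta^{k+1}e^{-ct}M^{6j+3(k-j+1)}e^{(a+\varepsilon)H}.$$
The exponent of $M$ is at most $6k$, because $j\le k-1$.

For $0\le j<k$, the total coefficient of $\delta^{j+1}$ is $\sum_{i=1}^{j+1}(A_i-\partial_t^i/i!)u_{j+1-i}$. This vanishes by the equation for $u_j$. Hence, for any $b''$ with $a+3k\kappa<b''<b$,
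$$|Qu^\delta(t)-u^\delta(t+\delta)|\le C\delta^{k+1}\lambda^{6k}e^{-ct}e^{b''H}\quad\text{on }S_\delta .$$
Since $u^\delta(0)=f$,
$$Q^nf-u^\delta(n\delta)=\sum_{i<n}Q^{n-1-i}\big[Qu^\delta(i\delta)-u^\delta((i+1)\delta)\big].$$
Apply (4.5) and $\sum_ie^{-ci\delta}\le C/\delta$. For the stationary statement, fix $z$ and let $n\to\infty$, using Theorem 1 and (6.2). ∎

## 7. Total variation

We mollify the observable with a kernel whose moments vanish, as in [BCP], and then construct the coefficient measures by extrapolation in the step size. Extrapolation is also used to prove total variation bounds in [BPP].

*Proof of Theorem 2.* We treat both statements together. For (1.1), fix $t\ge t_0$ and $z\in\mathcal C$, call $\delta$ admissible if $t/\delta\in\mathbb N$, and put $\pi^\delta=Q^{t/\delta}(z,\cdot)$. For (1.2), every small $\delta$ is admissible, $\pi^\delta=\mu_\delta$, and we run the chain in stationarity. All constants will be uniform in $t$ and $z$.

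Let $J=2k+1$, and choose $b'<\beta$ with $b'-b\ge(48k+76)\kappa$. For small $\varepsilon$ put $R=\frac1{4\kappa}\log(1/\varepsilon)$. Then
$$e^{\kappa R}=\varepsilon^{-1/4},\qquad e^{-(b'-b)R}\le\varepsilon^{6J+13}.$$
Fix an integer $m\ge12J+b/(2\kappa)$. Choose an even smooth function $\varphi$, supported in the unit ball of $\mathbb R^{2d}$, with integral $1$ and vanishing moments of orders $1,\dots,m-1$. For measurable $f$ with $|f|\le e^{bH}$, set
$$f_R=f\,\mathbf 1_{H\le R},\qquad\Pi_\varepsilon f=\varphi_\varepsilon*f_R,\qquad\varphi_\varepsilon=\varepsilon^{-2d}\varphi(\cdot/\varepsilon).$$
In Steps 1 and 2, $\delta$ is admissible and $\varepsilon^{13}\le\delta\le\varepsilon^{12}$.

*Step 1: the mollification error.* Choose a multiple $\tau$ of $\delta$ in $[\varepsilon^{1/3}/2,\varepsilon^{1/3}]$. Let $\tilde\pi$ be the law obtained by using the unsafeguarded scheme with force $F_R$ for the last $\tau/\delta$ steps. The moment bounds, localization and a union bound give
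$$\|\pi^\delta-\tilde\pi\|_0\le C\varepsilon^{-13}e^{-b'R}.$$
By (2.3), Lemma 12 applies with $\Gamma=\varepsilon^{-1/4}$, since $\tau\Gamma\le\varepsilon^{1/12}$. Taylor's formula for the density of $\tilde\pi$ gives
$$|\tilde\pi(f_R-\Pi_\varepsilon f)|\le Ce^{bR}(\varepsilon\tau^{-3/2})^m\le Ce^{bR}\varepsilon^{m/2}.$$
Also $\pi^\delta(|f-f_R|)\le Ce^{-(b'-b)R}$ and $\|f_R-\Pi_\varepsilon f\|_\infty\le Ce^{bR}$. Combining these bounds,
$$|\pi^\delta(f-\Pi_\varepsilon f)|\le C\varepsilon^{6J}.$$

*Step 2: expansion of the mollified observable.* If $H(z')\le R$, then by (2.2) the ball of radius $\varepsilon$ about $z'$ lies in $\mathcal N(z')$. Hence $\Pi_\varepsilon f\in C_c^\infty(\mathcal X)$ and $|\partial^\alpha\Pi_\varepsilon f|\le C_\alpha\varepsilon^{-|\alpha|}e^{bH}$. With $\lambda=1/\varepsilon$, each seminorm $[\Pi_\varepsilon f]_{b,m'}$ is therefore bounded uniformly in $\varepsilon$.

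Let $\nu_j^\varepsilon(f)$ be the coefficient $u_j(t,z)$, or $u_j^\infty$, associated with $\Pi_\varepsilon f$. By (6.2), it is a bounded linear functional of $f$; we write $\|\cdot\|_b$ also for the norm of such functionals. Since $b+3J\kappa<\beta$, Proposition 13 applies at order $J$, with error $C(\delta\varepsilon^{-6})^J\le C\varepsilon^{6J}$. Together with Step 1, this gives
$$\Big\|\pi^\delta-\sum_{j<J}\delta^j\nu_j^\varepsilon\Big\|_b\le C\varepsilon^{6J}\qquad(\varepsilon^{13}\le\delta\le\varepsilon^{12}).\tag{7.1}$$

*Step 3: removing $\varepsilon$.* Choose an admissible $\delta\in[\frac12(\varepsilon/2)^{12},(\varepsilon/2)^{12}]$. For small $\varepsilon$, the steps $\delta,\delta/2,\dots,\delta/J$ are admissible and lie in the range of (7.1) for both $\varepsilon$ and $\varepsilon/2$. Subtract the two estimates and invert the Vandermonde matrix $(i^{-j})$. This yields
$$\|\nu_j^\varepsilon-\nu_j^{\varepsilon/2}\|_b\le C\varepsilon^{6J-12j}.$$
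The exponent equals $12(k-j)+6$. Restrict $\varepsilon$ to dyadic values and sum the geometric series.

* For $j\le k$, $\nu_j^\varepsilon$ converges to a bounded functional $\nu_j$, and $\|\nu_j^\varepsilon-\nu_j\|_b\le C\varepsilon^{6J-12j}$.
* For $j>k$, $\|\nu_j^\varepsilon\|_b\le C\varepsilon^{6J-12j}$.

Given a small admissible $\delta$, choose a dyadic $\varepsilon$ with $(\varepsilon/2)^{12}<\delta\le\varepsilon^{12}$. Then (7.1) gives
$$\Big\|\pi^\delta-\sum_{j\le k}\delta^j\nu_j\Big\|_b\le C\varepsilon^{6J}\le C\delta^{k+1/2}.$$
Each $\nu_j$ is thus the norm limit of $\delta^{-j}(\pi^\delta-\sum_{i<j}\delta^i\nu_i)$. By induction it is a signed measure.

By Theorem 4, for $f\in C_c^\infty(\mathcal X)$ the number $\nu_j(f)$ equals $u_j(t,z)$, or $u_j^\infty$. This identifies $\nu_0$ and shows that the coefficients do not depend on the safeguard. Absorbing the term $j=k$ into the remainder proves (1.1) and (1.2). ∎

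*Proof of Corollary 3.* Drive the chain in question and the restart chain with the same Gaussians. They agree until the restart chain first declines a proposal.

For that chain, $S_\delta\supset\{H\le R\}$. By (4.3), (4.5) and Markov's inequality, for any $b'<\beta$ a given proposal is declined with probability at most
$$Ce^{-b'R}+\mathbb P(|G|>\delta^{-1/2})\le Ce^{-b'R}.$$
In the first case of the corollary $b=0$, and in the second both chains stay in $\{H\le R\}$. In either case, the two laws differ in $\|\cdot\|_b$ by at most $Ct\delta^{-1}e^{-(b'-b)R}$.

For $t\le e^{(\beta-b)R/2}$ and $b'$ close to $\beta$, this is at most $C\delta^{-1}e^{-(\beta-b)R/4}$. In class (P) this is smaller than every power of $\delta$. In class (Log) it equals $C\delta^{\beta/6-1}$, which is $O(\delta^k)$. ∎

## 8. Log gases at every temperature

*Proof of Theorem 5.* Choose $b'\in(b,\beta)$ with $s<\beta-b'+q$. Use the natural scales, so that $\Omega=\Lambda\langle y\rangle^2$. Collisions have codimension $q$, so (2.1) gives
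$$\int\Omega^se^{b'H}\,d\mu<\infty.\tag{8.1}$$
Let $\mathcal E=\{r\le2\delta^\theta\}\cup\{H\ge\delta^{-\ell}-3\}$. By (8.1) and the exponential moments of $H$,
$$\int_{\mathcal E}e^{b'H}d\mu\le C\delta^{\theta s}.$$

Put $S=S_\delta$ and $\rho_S=\rho\mathbf 1_S$. We show that $\rho_S$ is almost invariant.

For fixed $G$, the map $\Psi_\delta$ is a composition of shears and affine maps. It is therefore a bijection of $\mathbb R^{2d}$ that multiplies volume by a constant $1/\mathcal J_\delta$, where $\mathcal J_\delta$ is smooth in $\delta$. One unsafeguarded step sends $\rho_S$ to the density
$$\psi(z)=\mathcal J_\delta\,\mathbb E\,\rho_S(\Psi_\delta^{-1}(z,G)).$$

The inverse substeps have the same form as the original ones. So the proofs of Lemma 9 and (4.3) apply to them. For $z\in S$ we obtain
$$\rho_S(\Psi_\delta^{-1}(z,G))\le\rho(z)e^{C(1+|G|)}.$$
When $|G|>\delta^{-1/2}$, this follows instead from $\sup\rho\le\rho(z)e^{\beta H(z)}$ and $H(z)\le|G|$. In particular $\psi\le C\rho$ on $S$.

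If $z\in S\setminus\mathcal E$, the box $\mathcal B$ lies in $S$. The Taylor coefficients of $\psi(z)$ are then $A_i^\dagger\rho(z)$, where $\dagger$ is the formal adjoint for Lebesgue measure. For $1\le i\le p$ they vanish, because $A_i=L^i/i!$ and $L^\dagger\rho=0$. Lemma 9 and (4.2) give
$$|\psi-\rho|\le C(\delta\Omega)^{p+1}\rho\le C(\delta\Omega)^{\min(p+1,s)}\rho\quad\text{on }S\setminus\mathcal E.$$
With (8.1), this yields $\|\psi\mathbf 1_S-\rho_S\|_{b'}\le C(\delta^{p+1}+\delta^{\theta s})$.

The measure $\rho_SQ$ equals $\psi\mathbf 1_S$ plus an atom at $z_*$ of mass $\int(\rho_S-\psi\mathbf 1_S)$. Hence $\nu=\rho_SQ-\rho_S$ has mass zero and satisfies $\|\nu\|_{b'}\le C(\delta^{p+1}+\delta^{\theta s})$. By Theorem 1,
$$\|\mu(S)\mu_\delta-\rho_S\|_b\le\sum_{n\ge0}\|\nu Q^n\|_b\le C\delta^{-1}\|\nu\|_{b'}.$$
Finally, $\mathcal X\setminus S\subset\mathcal E$, so $1-\mu(S)\le\|\mu-\rho_S\|_b\le C\delta^{\theta s}$. ∎

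## 9. Two obstructions

**A temperature condition is necessary for log gases.** Suppose (1.2) holds for one of our chains in class (Log). Extrapolation gives constants $c_i$ such that
$$\Big\|\mu-\sum_{i=1}^kc_i\mu_{\delta/i}\Big\|_0\le C\delta^k.$$
Every $\mu_{\delta/i}$ vanishes on $\{r<(\delta/k)^\theta\}$. The $\mu$-measure of this set is at least $c\delta^{\theta(\beta+q)}$, as one sees by bringing two particles together while keeping the others apart. Thus $k\le\theta(\beta+q)$. Together with Theorem 2, this shows that the largest order of the stationary total variation expansion grows linearly in $\beta$.

**Rejection based on $H$ alone has no uniform Lyapunov function for $d\ge3$.** Take Journel's scheme in class (P), and let the chain stay put when the proposal leaves $\{H\le\delta^{-\ell}\}$. Assume $d\ge3$ and $\ell<1/(6p_0)$.

Start from $z=(x,0)$ with $U(x)=\delta^{-\ell}$. An accepted proposal $(x+\delta y',y')$ has $|y'|^2\le2\delta^{-\ell}$, so $\delta|y'|\le c_0/\Lambda$. It must then satisfy
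$$|y'|^2/2\le U(x)-U(x+\delta y')\le C\Lambda\delta|y'|.$$
Thus $|y'|\le C\delta\Lambda$. Since $y'$ is Gaussian with covariance $\sigma^2\delta I$, the acceptance probability is at most $C(\sqrt\delta\Lambda)^d=o(\delta)$.

Suppose $V\ge0$ satisfies $QV\le(1-c\delta)V+C\delta$, with $c,C$ independent of $\delta$. Since $QV(z)\ge(1-o(\delta))V(z)$, we get $V(z)\le2C/c$, although $H(z)=\delta^{-\ell}\to\infty$. So no such $V$ tends to infinity with the energy. By Corollary 3, the expansion for this chain nevertheless holds up to stretched-exponential times.

## References

[BCP] V. Bally, L. Caramellino, G. Poly, *Regularization lemmas and convergence in total variation*, arXiv:1907.12328.

[BPP] P. Bras, G. Pagès, F. Panloup, *Total variation distance between two diffusions in small time with unbounded drift: application to the Euler–Maruyama scheme*, arXiv:2111.09605.

[BT] V. Bally, D. Talay, *The law of the Euler scheme for stochastic differential equations I*, Probab. Theory Related Fields 104 (1996).

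[CCHT] C. Chen, X. Chen, J. Hong, M. V. Tretyakov, *Explicit geometric integrators for Langevin equations with superquadratic potentials*, arXiv:2611.19791.

[Ha] M. Hairer, *Convergence of Markov processes*, lecture notes.

[HaM] M. Hairer, J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. 63 (2011).

[HeM] D. P. Herzog, J. C. Mattingly, *Ergodicity and Lyapunov functions for Langevin dynamics with singular potentials*, Comm. Pure Appl. Math. 72 (2019).

[J] L. Journel, *Weak error expansion of a numerical scheme with rejection for singular Langevin process*, ESAIM: M2AN 58 (2024), 1153–1184; arXiv:2306.13523.

[Ji] D. Jin, *A uniform-in-time weakly convergent explicit numerical method for the underdamped Langevin equation with polynomial potentials*, arXiv:2606.15175.

[JM] T. Johnston, P. Monmarché, *A Lyapunov-tamed Euler method for singular SDEs*, arXiv:2601.16878.

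[LM] Y. Lu, J. C. Mattingly, *Geometric ergodicity of Langevin dynamics with Coulomb interactions*, Nonlinearity 33 (2020).

[LMS] B. Leimkuhler, C. Matthews, G. Stoltz, *The computation of averages from equilibrium and nonequilibrium Langevin molecular dynamics*, IMA J. Numer. Anal. 36 (2016).

[SV] D. W. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.

[T] D. Talay, *Stochastic Hamiltonian systems: exponential convergence to the invariant measure, and discretization by the implicit Euler scheme*, Markov Process. Related Fields 8 (2002).

[TT] D. Talay, L. Tubaro, *Expansion of the global error for numerical schemes solving stochastic differential equations*, Stochastic Anal. Appl. 8 (1990).
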